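\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\LL{\mathcal L}
\def\TT{\mathcal T}
\def\JJ{\mathcal J}
\def\eps{\varepsilon}
\def\meas{\operatorname{meas}}
\def\vol{\operatorname{vol}}
\def\dist{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Escaping sets and Julia sets in several variables]{On the Hausdorff dimension of escaping sets and Julia sets of entire maps in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37F80 (primary), 32H50, 37F10, 37F35 (secondary)}

\begin{document}
\begin{abstract}
Let $F$ be an arbitrary transcendental entire map of $\C^n$. We prove that for all linear maps $L$ outside a pluripolar set, the escaping set and the Julia set of $L\circ F$ have Hausdorff dimension at least $2n-1$. If $F$ is non-degenerate, of finite order and of positive lower order, then for all $L$ outside a set of real codimension two the escaping set has Hausdorff dimension $2n$. So does the Julia set if $F$ grows regularly. For transcendental H\'enon maps the last two results hold without a linear change.
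\end{abstract}
\maketitle

\section{Introduction and results}
An entire map $G:\C^n\to\C^n$ is called transcendental if it is not a polynomial map, and non-degenerate if $\det DG\not\equiv0$. Following~\cite{ABFP1}, its Fatou set consists of the points near which the iterates $G^k$ form a normal family of maps into $\PP^n$. The complement is the Julia set $J(G)$. The escaping set is $I(G)=\{z:|G^k(z)|\to\infty\}$. Put $M(r,G)=\max_{|z|\le r}|G(z)|$, and let $M^k(\cdot,G)$ be the $k$-th iterate of this function. As in~\cite{BH}, the fast escaping set of a transcendental map is
\[
A(G)=\{z:\text{for some $l$, }|G^{k+l}(z)|\ge M^k(R,G)\text{ for all }k\ge0\},
\]
where $R$ is any number such that $M(r,G)>r$ for $r\ge R$. It is a subset of $I(G)$. We write $\dim$ for Hausdorff dimension and $\dim_P$ for packing dimension.

For a transcendental entire function $f$ of one variable, Fatou~\cite{Fatou} proved that $J(f)\ne\emptyset$, Baker~\cite{Baker} that $\dim J(f)\ge1$, and Eremenko~\cite{Eremenko} that $I(f)\neq\emptyset$. McMullen~\cite{McMullen} found that both sets have dimension $2$ for $f(z)=\lambda e^z$. Bara\'nski~\cite{Baranski} and Schubert~\cite{Schubert} obtained dimension $2$ for all functions of finite order in the Eremenko--Lyubich class. Bergweiler and Karpi\'nska~\cite{BK} showed that growth alone can force this conclusion: $\dim(I(f)\cap J(f))=2$ if
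\begin{equation}\label{BK}
a\log M(r,f)\le\log M(Kr,f)\le b\log M(r,f)
\end{equation}
for some $a,b,K>1$ and all large $r$. Their method was developed by Bergweiler~\cite{Bergweiler} for packing dimension, and by Cui~\cite{Cui} for functions of finite order that are bounded on a curve to infinity. A survey is given in~\cite{BR}.

Much less is known for $n\ge2$. There are results on maps that are generic in the sense of Baire category~\cite{AL,FS}, and on special families. The Julia set and the escaping set of a transcendental H\'enon map are non-empty~\cite{ABFP1,ABFP2}, and so is the Julia set of a transcendental shift-like map~\cite{Kaur}. We know of no earlier results on the dimensions of these sets. For general maps even the theorems of Fatou and Eremenko fail, as the map $(z,w)\mapsto\frac12(z+e^w,w)$ shows.

We shall see that this failure is exceptional. In every dimension, the size of the escaping set is governed by the growth of the map, once the map is composed with a typical linear map. Let $\LL\cong\C^{n^2}$ be the space of linear maps of $\C^n$, with the Euclidean norm $\|L\|$. We use the conditions
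\begin{gather}
\lim_{r\to\infty}\frac{\log\log M(r,F)}{\log\log r}=\infty,\label{lower}\\
\limsup_{r\to\infty}\frac{\log\log\log M(r,F)}{\log\log r}\le1,\label{upper}\\
\log M(Kr,F)\ge a\log M(r,F)\quad\text{for some $a,K>1$ and all large $r$}.\label{left}
\end{gather}
The first holds if $F$ has positive lower order, and the second if $F$ has finite order. All three follow from~\eqref{BK}. The main theorem is this.

\begin{theorem}\label{main}
Let $F:\C^n\to\C^n$ be a non-degenerate entire map satisfying~\eqref{lower}. Then there is a set $Z\subset\LL$ with $\dim Z\le2n^2-2$ such that for $L\notin Z$ the map $G=L\circ F$ has the following properties.
\begin{enumerate}
\item[(i)] $\dim_PA(G)=2n$.
\item[(ii)] If~\eqref{upper} holds, then $\dim A(G)=2n$.
\item[(iii)] If~\eqref{left} holds, then $A(G)$ can be replaced by $A(G)\cap J(G)$ in {\rm(i)} and {\rm(ii)}.
\end{enumerate}
\end{theorem}

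In particular $Z$ has measure zero, so the theorem of Bergweiler and Karpi\'nska holds in $\C^n$ for almost every $L$. For maps with one transcendental coordinate no linear change is needed.

\begin{theorem}\label{henon}
Let $f$ be an entire function of one variable satisfying~\eqref{lower}, and let $P$ be a polynomial map of $\C^n$. If $G(z)=(f(z_1),0,\dots,0)+P(z)$ is non-degenerate, then {\rm(i)--(iii)} hold for $G$, with \eqref{upper} and~\eqref{left} read as conditions on $f$.
\end{theorem}

This applies to the H\'enon maps $(z,w)\mapsto(f(z)-\delta w,z)$ with $\delta\ne0$. For example, the Julia set of the complex standard map $(z,w)\mapsto(2z-w+\kappa\sin z,z)$ has dimension $4$ for every $\kappa\ne0$. The case $n=1$ contains the main theorem of~\cite{BK} and the assertions about $I(f)$ in~\cite{Bergweiler,Cui}.

The theorems of Fatou, Baker and Eremenko extend without any hypothesis on the growth or the rank.

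\begin{theorem}\label{general}
Let $F:\C^n\to\C^n$ be a transcendental entire map. Then
\[
\dim A(L\circ F)\ge2n-1\quad\text{and}\quad\dim J(L\circ F)\ge2n-1
\]
for all $L$ outside a pluripolar subset of $\LL$.
\end{theorem}

The proofs in~\cite{Bergweiler,BK,Cui} rely on the Ahlfors islands theorem and the Koebe distortion theorem, which are not available in several variables. We work only with maxima of the plurisubharmonic functions $\log|G^k|$ over small balls. What is needed is a substitute for P\'olya's inequality~\cite{Polya}
\[
M(r,g\circ f)\ge M(cM(r/2,f),g).
\]
This inequality fails for maps, since the image of the inner map may avoid the directions in which the outer map is large.

Let $B(z,r)$ denote the closed ball with centre $z$ and radius $r$. For an integer $d\ge1$, let $\TT_d$ be the class of holomorphic maps $\Gamma$ from a neighbourhood of $B(0,5)\subset\C^n$ to $\C^n$ such that
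\[
|\Gamma|\le e^d\quad\text{and}\quad|\det D\Gamma|\ge e^{-d}\quad\text{on }B(0,5).
\]
We say that $G$ has the \emph{P\'olya property} if there is $c_0>0$ such that, for all large $d$ and all $\Gamma\in\TT_d$, the inequality
\begin{equation}\label{drop}
\log M(2,G\circ\Gamma)\ge\log^+M(1,G\circ\Gamma)+d^{n+2}
\end{equation}
implies
\begin{equation}\label{polya}
M(4,G^2\circ\Gamma)\ge M\big(e^{-c_0}M(2,G\circ\Gamma),G\big).
\end{equation}

\begin{theorem}\label{thmpolya}
Let $F:\C^n\to\C^n$ be a transcendental entire map. Then $L\circ F$ has the P\'olya property for all $L$ outside a set of Hausdorff dimension at most $2n^2-2$.
\end{theorem}

The exceptional set does not depend on $\Gamma$. We may therefore take for $\Gamma$ a rescaled iterate of $L\circ F$, although this iterate depends on $L$.

Theorem~\ref{thmpolya} is inspired by the theorem of Sibony and Wong~\cite{SW} that the growth of an entire function can be read off from a non-pluripolar set of lines. The use of Hartogs radii in growth problems goes back to Lelong; see~\cite{LG}. The construction of nested sets follows the pattern of~\cite{BK,McMullen}.

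\section{The growth conditions}
\subsection{Discussion of the hypotheses}
The exceptional sets cannot be avoided. Let $F(z,w)=(z+e^w,w)$, and let $L$ be upper triangular with diagonal entries of modulus less than $1$. Then the iterates of $L\circ F$ converge locally uniformly to a fixed point, so that the escaping set and the Julia set are empty. These $L$ fill an open subset of a complex hyperplane. Thus the bound for $\dim Z$ in Theorem~\ref{main} is sharp for $n=2$.

Rempe and Stallard~\cite{RS} found a function $f$ in the Eremenko--Lyubich class with $\dim I(\lambda f)=1$ for all $\lambda\neq0$. Hence an upper bound on the growth is needed in (ii). For $F(z)=(f(z_1),0,\dots,0)$ and $L_{11}\ne0$ we have $I(L\circ F)=I(L_{11}f)\times\C^{n-1}$. So the first bound in Theorem~\ref{general} is sharp for every $n$. Bishop's example~\cite{Bishop} shows that the Julia set can have packing dimension $1$ when $n=1$.

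Condition~\eqref{lower} is the hypothesis used in~\cite{Bergweiler}. For the Eremenko--Lyubich class, condition~\eqref{upper} appears in~\cite{BKS}. We do not know whether \eqref{lower} or the non-degeneracy can be omitted in Theorem~\ref{main}.

\subsection{Consequences of the growth conditions}\label{growth}
For a transcendental map $G$ put
\[
\Psi(x)=\log M(e^x,G)\quad\text{and}\quad\phi(x)=\log\Psi(x).
\]
The function $\Psi$ is convex and $\Psi(x)/x\to\infty$. Hence $\Psi(x)/x$ is eventually increasing, so that
\begin{equation}\label{convex}
\Psi(x)-\Psi(x-1)\ge\Psi(x)/x
\end{equation}
for large $x$. In particular, $M(tr,G)\ge tM(r,G)$ for $t\ge1$ and large $r$.

Conditions \eqref{lower}--\eqref{left} pass from $F$ to $L\circ F$ if $L$ is invertible. In Theorem~\ref{henon} they pass from $f$ to $G$, since $M(r,G)\sim M(r,f)$. For $G$, condition~\eqref{lower} says that $\Psi$ grows faster than every power, and \eqref{upper} says that $\phi(x)\le x^{1+o(1)}$. By convexity, \eqref{left} gives $c>0$ such that
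\begin{equation}\label{convex2}
\Psi(x)-\Psi(x-1)\ge c\,\Psi(x)\quad\text{for large }x.
\end{equation}

Assume now that $G$ satisfies~\eqref{lower}. Fix $0<\eps<1/10$ and put $\beta=\eps/(4n+8)$. We call a large number $T$ \emph{regular} if
\begin{equation}\label{R1}
\Psi(T+2T^{2\eps})\le\Psi\big(\Psi(T)/3\big)^{\beta/2}
\end{equation}
and if, in case $G$ satisfies~\eqref{upper}, also
\begin{equation}\label{R2}
\phi(T+2T^{2\eps})-\phi(T)\le T^{4\eps}.
\end{equation}

\begin{lemma}\label{regular}
For large $Y$ there is a set $S_Y\subset\R$ with $\meas S_Y\le Y^{1-\eps}$ such that every $T$ within distance $Y^{2\eps}$ of a point of $[Y/2,3Y]\setminus S_Y$ is regular.
\end{lemma}
\begin{proof}
Put $W=5Y^{2\eps}$. If $x\in[Y/2,3Y]$ and $|T-x|\le Y^{2\eps}$, then
\[
Y/4\le x-W\le T<T+2T^{2\eps}\le x+W\le4Y.
\]
For every increasing function $\theta$ we have
\begin{equation}\label{variation}
\int_{Y/2}^{3Y}\big(\theta(x+W)-\theta(x-W)\big)\,dx\le2W\big(\theta(4Y)-\theta(Y/4)\big).
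\end{equation}
Take $\theta=\log\max\{\phi,\frac\beta4\phi(4Y)\}$. The right side is then at most $2W\log(4/\beta)$. So outside a set of measure $O(W)$,
\[
\phi(x+W)\le\max\{2\phi(T),\tfrac\beta2\phi(4Y)\}.
\]
Both terms are at most $\frac\beta2\phi(\Psi(T)/3)$. For the first this follows from $\phi(y)/\log y\to\infty$ with $y=\Psi(T)/3$, and for the second from $\Psi(T)/3\ge4Y$. This gives~\eqref{R1}.

If \eqref{upper} holds, then $\phi(4Y)\le Y^{1+\eps/2}$. Taking $\theta=\phi$ in~\eqref{variation}, we get $\phi(x+W)-\phi(x-W)\le(Y/4)^{4\eps}$ outside a set of measure $O(Y^{1-3\eps/2})$. This gives~\eqref{R2}.
\end{proof}

\section{Proof of Theorem~\ref{thmpolya}}
From now on $c$ and $C$ denote positive constants which may change from line to line. We put $N=n^2$.

\subsection{An estimate for a single inner map}
We begin with a classical property of Hartogs radii.

\begin{lemma}\label{hartogs}
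Let $W\subset\LL$ be an open ball and $0<s\le\infty$. Let $\Phi:W\times\{\zeta\in\C^n:|\zeta|<s\}\to\C^n$ be holomorphic, with $|\Phi(L,0)|<R$ for all $L\in W$. Let $\varrho(L)$ be the largest $t\in(0,s]$ such that $|\Phi(L,\zeta)|<R$ for $|\zeta|<t$. Then $-\log\varrho$ is plurisubharmonic or identically $-\infty$.
\end{lemma}
\begin{proof}
The open set $\Omega=\{|\Phi|<R\}$ is pseudoconvex. Let $\varrho_m(L)$ be the distance from $(L,0)$ to the complement of $\Omega$ in the norm $m\|L\|+|\zeta|$. Then $-\log\varrho_m$ is plurisubharmonic by~\cite[Theorem~2.6.7]{Hormander}, and $\varrho_m$ increases to $\varrho$ as $m\to\infty$.
\end{proof}

For a holomorphic map $H$ from a neighbourhood of $B(0,4)$ to $\C^n$, put
\[
Z(H)=\big\{L\in\LL:\ M(\tfrac72,F\circ L\circ H)<M(M(3,H),F)\big\}.
\]

\begin{lemma}\label{single}
There is $\gamma=\gamma(n)>0$ with the following property. Given $b\ge1$ and $0<\alpha<1$, there are $C$ and $h_0$ such that if $h\ge h_0$ and $M(3,H)>e^hM(\frac12,H)$, then $Z(H)\cap B(0,b)$ can be covered by balls whose radii $t_i$ satisfy
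\[
\sum_it_i^{2N-2+\alpha}\le Ce^{-\alpha\gamma h}.
\]
\end{lemma}
\begin{proof}
Put $R=M(3,H)$. If $\|L\|<e^h$ and $|\zeta|\le\frac12$, then $|LH(\zeta)|<R$, and hence $|F(LH(\zeta))|<M(R,F)$. Apply Lemma~\ref{hartogs} to $\Phi(L,\zeta)=F(LH(\zeta))$, with $s=\frac72$ and the bound $M(R,F)$. We find that $\psi=\log(7/(2\varrho))$ is plurisubharmonic for $\|L\|<e^h$. It satisfies $0\le\psi\le2$, and it vanishes on $Z(H)$.

There is a map $L^*$ of rank at most one with $\|L^*\|\le1$ which sends a point of $H(B(0,3))$ of norm $R$ to a point where $|F|=M(R,F)$. Then $\varrho(L^*)\le3$, so $\psi(L^*)\ge\log\frac76$.

Let $\|L\|\le b$, and let $\bar\psi(L,t)$ be the mean of $\psi$ over $\partial B(L,t)$. With $\lambda$ the suitably normalized Riesz measure of $\psi$,
\[
\bar\psi(L,t)-\psi(L)=\int_0^t\nu(L,s)\frac{ds}s,\qquad
\nu(L,s)=\frac{\lambda(B(L,s))}{s^{2N-2}}.
\]
Since $\psi$ is plurisubharmonic, $\nu(L,s)$ increases with $s$. Integrating from $e^{h/2}$ to $e^{h-1}$ and using $0\le\psi\le2$, we obtain
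\begin{equation}\label{nu}
\nu(L,s)\le5/h\quad\text{for }s\le e^{h/2},
\end{equation}
if $h$ is large. On the other hand, $\bar\psi(L,2b+2)$ is at least the mean of $\psi$ over $B(L,2b+2)$, and this ball contains $B(L^*,b+1)$. As $\psi\ge0$, it follows that
\[
\bar\psi(L,2b+2)\ge4^{-N}\log\tfrac76=:20\gamma.
\]

Put $t_0=e^{-\gamma h}$. By~\eqref{nu}, the integral of $\nu(L,s)/s$ over $[t_0,2b+2]$ is at most $10\gamma$ for large $h$. If $\psi(L)=0$, the integral over $[0,t_0]$ is therefore at least $10\gamma$. So there is $s\le t_0$ with $\nu(L,s)\ge\alpha\gamma(s/t_0)^\alpha$, that is,
\[
s^{2N-2+\alpha}\le(\alpha\gamma)^{-1}t_0^\alpha\,\lambda(B(L,s)).
\]
By Vitali's covering lemma we can select pairwise disjoint balls $B(L_i,s_i)$ of this kind such that the balls $B(L_i,5s_i)$ cover $Z(H)\cap B(0,b)$. Since $\lambda(B(0,b+1))\le C$ by~\eqref{nu}, the lemma follows.
\end{proof}

\subsection{Reduction to finitely many inner maps}
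The next lemma is the reason for the lower bound on the Jacobian in the definition of $\TT_d$.

\begin{lemma}\label{net}
There is $C_1=C_1(n)$ such that
\begin{equation}\label{open}
\Gamma(B(\zeta,\tfrac12))\supset B(\Gamma(\zeta),e^{-C_1d})\quad\text{for }\Gamma\in\TT_d\text{ and }|\zeta|\le4.
\end{equation}
Moreover, $\TT_d$ has a subset $\mathcal N_d$ with at most $\exp(C(n)d^{n+1})$ elements such that for each $\Gamma\in\TT_d$ some $\Gamma^*\in\mathcal N_d$ satisfies
\begin{gather*}
\Gamma^*(B(0,\tfrac12))\subset\Gamma(B(0,1)),\qquad
\Gamma(B(0,2))\subset\Gamma^*(B(0,3)),\\
\Gamma^*(B(0,\tfrac72))\subset\Gamma(B(0,4)).
\end{gather*}
\end{lemma}
\begin{proof}
On $B(0,\frac92)$ the first and second derivatives of $\Gamma$ are bounded by $Ce^d$, and hence $\|(D\Gamma)^{-1}\|\le Ce^{nd}$. The contraction argument of the inverse function theorem thus applies on the ball of radius $ce^{-(n+1)d}$ around $\zeta$. It shows that the image contains the ball of radius $ce^{-(2n+1)d}$ around $\Gamma(\zeta)$. This proves~\eqref{open}.

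On $B(0,4)$, the map $\Gamma$ differs from its Taylor polynomial of degree $m$ by at most $5e^d(4/5)^m$. This is less than $\frac14e^{-C_1d}$ for some $m=O(d)$. The polynomial has $O(d^n)$ coefficients, each of modulus at most $e^{O(d)}$. Changing each of them by at most $e^{-Cd}$, with $C$ large, changes the polynomial by less than $\frac12e^{-C_1d}$ on $B(0,4)$. Thus $\TT_d$ splits into at most $\exp(O(d^{n+1}))$ classes in each of which any two maps differ by at most $e^{-C_1d}$ on $B(0,4)$.

Let $\mathcal N_d$ contain one map from each class. The three inclusions follow by applying~\eqref{open} to $\Gamma$ and to the representative $\Gamma^*$ of its class.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thmpolya}}
Put $h=\frac12d^{n+2}$. Let $Z_d$ be the union of the sets $Z(H)$ over all $H=F\circ\Gamma^*$ with $\Gamma^*\in\mathcal N_d$ and $M(3,H)>e^hM(\frac12,H)$. Let $Z$ consist of the singular maps and of the maps that lie in infinitely many $Z_d$. For each $\alpha>0$,
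\[
\sum_d\exp\big(C(n)d^{n+1}-\tfrac12\alpha\gamma d^{n+2}\big)<\infty.
\]
So Lemmas~\ref{single} and~\ref{net} give $\dim Z\le2N-2$.

Let $L\notin Z$ and $G=L\circ F$. Choose $a>1$ with $|w|/a\le|Lw|\le a|w|$ for all $w$. Let $d$ be large, let $\Gamma\in\TT_d$ satisfy~\eqref{drop}, and put $R=M(2,G\circ\Gamma)$. With $\Gamma^*$ as in Lemma~\ref{net} and $H=F\circ\Gamma^*$, we have
\[
M(3,H)\ge R/a\quad\text{and}\quad M(\tfrac12,H)\le aM(1,G\circ\Gamma)\le ae^{-2h}R.
\]
Hence $M(3,H)>e^hM(\frac12,H)$, and so $L\notin Z(H)$. As $R\ge e^{2h}$ is large, we conclude that
\begin{align*}
M(4,G^2\circ\Gamma)&\ge a^{-1}M(\tfrac72,F\circ L\circ H)\ge a^{-1}M(R/a,F)\\
&\ge a^{-2}M(R/a,G)\ge M(R/a^3,G).
\end{align*}
This is~\eqref{polya}.\qed

\subsection{Maps with one transcendental coordinate}
Bohr's covering theorem~\cite[Chapter~2]{Hayman}, applied to $g-g(0)$, yields an absolute constant $c_1>0$ with the following property.

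\begin{lemma}\label{bohr}
Let $g$ be holomorphic near the disk $\{t\in\C:|t|\le r\}$, with $|g(0)|\le c_1M(r/2,g)$. Then the image of this disk contains a circle $|w-g(0)|=\rho$ with $\rho\ge2c_1M(r/2,g)$. Consequently,
\[
M(r,f\circ g)\ge M(c_1M(r/2,g),f)
\]
for every entire function $f$.
\end{lemma}

\begin{lemma}\label{henonpolya}
The maps $G$ of Theorem~\ref{henon} have the P\'olya property.
\end{lemma}
\begin{proof}
Let $d$ be large and let $\Gamma\in\TT_d$ satisfy~\eqref{drop}. Put $R=M(2,G\circ\Gamma)$, so that $R\ge\exp(d^{n+2})$. Let $g$ be the first coordinate of $G\circ\Gamma$. The other coordinates are $e^{O(d)}=o(R)$. Thus $M(2,g)\ge R/2$, while $g(0)=o(R)$ by~\eqref{drop}.

Apply Lemma~\ref{bohr} on a complex line through $0$ and a point of $B(0,2)$ where $|g|=M(2,g)$. It shows that $g(B(0,4))$ contains a circle $|w-g(0)|=\rho$ with $\rho\ge c_1R$. This circle surrounds the disk $|w|\le\rho/2$. So there is $\zeta\in B(0,4)$ with $|f(g(\zeta))|\ge M(\rho/2,f)$ and $|G(\Gamma(\zeta))|\le2\rho$. Since $f$ is transcendental,
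\[
|G^2(\Gamma(\zeta))|\ge M(\rho/2,f)-M(2\rho,P)\ge\tfrac12M(\rho/2,G)\ge M(\rho/4,G).\qedhere
\]
\end{proof}

\section{Auxiliary results for the proofs of Theorems~\ref{main}--\ref{general}}
The first lemma produces many small balls on which a subharmonic function has controlled oscillation and takes a value outside a given small set. It takes the place of the estimates of the logarithmic derivative in~\cite{BK}. A related selection of values, made with the logarithmic derivative, occurs in~\cite[Lemma~2.5]{Cui}.

\begin{lemma}\label{oscillation}
There are $c,C>0$, depending only on $n$, with the following property. Let $0<\omega\le\frac12$ and let $\xi\in\C^n$ be a unit vector. Let $v$ be continuous and subharmonic on $B(0,1)$, with
\[
-\omega\le v\le2,\qquad v(0)=0,\qquad v=-\omega\ \text{ on }B(-\xi/4,1/8).
\]
Let $S\subset\R$ satisfy $\meas S\le\omega/2$, and let $\eta=1/(4m)$ with an integer $m\ge64$. Put $v_t(\zeta)=\max_{B(\zeta,t\eta)}v$. Then the set $X$ of all $\zeta\in B(0,\frac12)$ with
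\[
\meas\big([v_1(\zeta),v_2(\zeta)]\setminus S\big)\ge c\omega\eta
\quad\text{and}\quad v_{32}(\zeta)-v_1(\zeta)\le C\eta/\omega
\]
has volume at least $c\omega^2$.
\end{lemma}
\begin{proof}
Let $\chi(x)=\meas([-\omega,x]\setminus S)$, and put $g=\chi\circ v_2-\chi\circ v_1$ and $h=v_{32}-v$. Then $0\le g\le h$ and $v_{32}-v_1\le h$. Since $v_2(\zeta)\ge v_1(\zeta+\eta\xi)$, a telescoping sum gives, for $|\zeta|\le\frac1{16}$,
\[
\sum_{j=1}^mg(\zeta-j\eta\xi)\ge\chi(v_1(\zeta))-\chi(v_1(\zeta-\xi/4))=\chi(v_1(\zeta))\ge v(\zeta)+\frac\omega2.
\]
The mean of $v$ over $B(0,\frac1{16})$ is non-negative. Integration therefore yields
\begin{equation}\label{L1}
\int_{B(0,1/2)}g\ge c_2\omega\eta,\qquad c_2=c_2(n)>0.
\end{equation}

For fixed $\zeta$, the function $((v-v(\zeta))^+)^2$ is subharmonic. Using the sub-mean value inequality at a point where $v_{32}(\zeta)$ is attained, we get
\[
h(\zeta)^2\le C\eta^{-2n}\int_{|y|\le64\eta}|v(\zeta+y)-v(\zeta)|^2\,dy.
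\]
Now integrate in $\zeta$ and apply Caccioppoli's inequality to the bounded subharmonic function $v$. This gives
\begin{equation}\label{L2}
\int_{B(0,1/2)}h^2\le C\eta^2\int_{B(0,3/4)}|\nabla v|^2\le C_2\eta^2,\qquad C_2=C_2(n).
\end{equation}

If $c$ is small, the set where $g<c\omega\eta$ contributes at most $c_2\omega\eta/4$ to the integral in~\eqref{L1}. By~\eqref{L2}, the set where $h>C\eta/\omega$ contributes at most $C_2\omega\eta/C$, which is at most $c_2\omega\eta/4$ if $C$ is large. Thus $\int_Xg\ge c_2\omega\eta/2$. The Cauchy--Schwarz inequality and~\eqref{L2} now give $\vol X\ge c_2^2\omega^2/(4C_2)$.
\end{proof}

The second lemma is a weak form of Cartan's estimate.

\begin{lemma}\label{cartan}
Let $Q\ge1$, and let $g$ be a holomorphic function near $B(0,4)\subset\C^n$ with $M(4,g)\le e^Q$ and $M(1,g)\ge e^{-Q}$. Let $0<\tau\le\frac14$ and $0<\eta\le\tau/Q$. Then
\[
\min_{B(\zeta,\eta)}|g|\ge e^{-Q/\tau}
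\]
for all $\zeta\in B(0,1)$ outside a set of volume at most $C(n)\tau$.
\end{lemma}
\begin{proof}
The function $w=Q-\log|g|$ is non-negative and superharmonic, and it is at most $2Q$ at some point of $B(0,1)$. Hence $\int_{B(0,2)}w\le CQ$. The Riesz measure $\lambda$ of $\log|g|$ therefore satisfies $\lambda(B(0,\frac74))\le CQ$, and by Fubini's theorem
\[
\int_{B(0,1)}\lambda(B(\zeta,3\eta))\,d\zeta\le CQ\eta^{2n}.
\]
If $g$ has a zero in $B(\zeta,2\eta)$, then $\lambda(B(\zeta,3\eta))\ge c\eta^{2n-2}$ by Lelong's inequality. The set of such $\zeta$ thus has volume at most $CQ\eta^2\le C\tau$.

For the remaining $\zeta$, the function $w$ is harmonic in $B(\zeta,2\eta)$. If $w>Q/\tau$ somewhere in $B(\zeta,\eta)$, then $w(\zeta)\ge cQ/\tau$ by Harnack's inequality. This happens only on a set of volume at most $C\tau$.
\end{proof}

The third lemma will be used to recognize points of the Julia set.

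\begin{lemma}\label{harnack}
Let $U$ be a component of the Fatou set of $G$, let $z\in U\cap I(G)$, and let $Q\subset U$ be compact. Every increasing sequence of indices $k$ has a subsequence along which
\[
\big|\log|G^k(y)|-\log|G^k(y')|\big|\le C\big(1+|y-y'|\log|G^k(z)|\big)
\]
for $y,y'\in Q$, with $C$ independent of $k$.
\end{lemma}
\begin{proof}
Pass to a subsequence which converges in $U$ to a holomorphic map into $\PP^n$. By Hurwitz's theorem, the limit takes all its values in the hyperplane at infinity. So each point of $U$ is the centre of a ball on which some coordinate $g_k$ of $G^k$ satisfies $2\le|g_k|\le|G^k|\le C|g_k|$ for large $k$ in the subsequence. On this ball, $\log|G^k|$ differs by a bounded amount from the positive harmonic function $\log|g_k|$.

We may assume that $Q$ is connected and contains $z$. Cover $Q$ by finitely many of the concentric balls of half the radius. Harnack's inequality gives $0\le\log|G^k|\le C\log|G^k(z)|$ on these balls, and hence $|\nabla\log|g_k||\le C\log|G^k(z)|$ on each of them. The first estimate settles the case of distant points $y,y'$, and the second the case of nearby points.
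\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{henon}}
By Theorem~\ref{thmpolya} and Lemma~\ref{henonpolya}, it suffices to prove (i)--(iii) for a non-degenerate map $G$ which satisfies~\eqref{lower} and has the P\'olya property. Let $c_0$ be the constant in~\eqref{polya}, and let $\Psi$, $\phi$, $\eps$, $\beta$ be as in Section~\ref{growth}. In this section, constants and the meaning of ``large'' depend only on $G$ and $\eps$.

With a number $R_0>0$ to be chosen later, put
\[
G_k(z)=G^k(R_0z),\qquad u_k=\log|G_k|,\qquad \JJ_k=\det DG_k,
\]
and $m_k(z,r)=\max_{B(z,r)}u_k$. The function $m_k(z,r)$ is increasing and convex in $\log r$, and $u_{k+1}\le\Psi(u_k)$.

Let $T_*$ be large. We call $B(z,r)$ \emph{$k$-admissible of height $T$} if $T\ge T_*$ is regular and
\begin{enumerate}
\item[(a)] $T^{-2}\le r\le T^{-1/2}$;
\item[(b)] $m_k(z,32r)\le T+T^{2\eps}$;
\item[(c)] $m_{k+1}(z,r)\le\Psi(T-1)$ and $m_{k+1}(z,4r)\ge\Psi(T)$;
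\item[(d)] $\max_{B(z,r)}|\JJ_k|\ge\exp(-\Psi(T)^\beta)$.
\end{enumerate}

\begin{lemma}\label{step}
Let $B(z,r)$ be $k$-admissible of height $T$. Then there are $r'\le r^2$ and $\theta\ge(r')^\eps$, and at least $\theta(r/r')^{2n}$ balls $B(z',r')$, each $(k+1)$-admissible of some height
\begin{equation}\label{height}
T'\ge\Psi(T-1)-c_0,
\end{equation}
such that the balls $B(z',32r')$ are pairwise disjoint and contained in $B(z,6r)$.

If~\eqref{upper} holds, then $\theta\ge r^{74n\eps}$. If~\eqref{left} holds, then
\begin{equation}\label{steep}
m_{k+1}(z',2r')-m_{k+1}(z',r')\ge c\max\{(T')^\eps,\,T'r'/r\}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a ball of moderate growth.}
Put $\nu(s)=m_{k+1}(z,sr)-\Psi(T-1)$. By (c) and~\eqref{convex},
\[
\nu(1)\le0\quad\text{and}\quad\nu(4)\ge\Psi(T)/T\ge1.
\]
As in Borel's growth lemma, define $s_0=4$ and $s_{j+1}=s_j+(j+2)^{-2}$. All $s_j$ are less than $5$. Since $\nu(5)<\infty$, there is a first $j$ with $\nu(s_{j+1})\le e\nu(s_j)$. Put
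\[
s=s_j,\qquad\delta=(j+2)^{-2},\qquad Y=m_{k+1}(z,sr),\qquad V=\nu(s).
\]
Then $Y\ge\Psi(T)$. By~\eqref{lower}, every fixed power of $T$ is therefore small compared with $Y$. We use this repeatedly. By~\eqref{convex},
\begin{equation}\label{V}
Y/T\le V\le Y,
\end{equation}
and if \eqref{left} holds, then $V\ge cY$ by~\eqref{convex2}.

By the choice of $j$ we have $e^j\le V/\nu(4)\le YT/\Psi(T)$. Hence $j\le\log Y$. If \eqref{upper} holds, then (b) and~\eqref{R2} give $Y\le\Psi(T+T^{2\eps})\le\Psi(T)\exp(T^{4\eps})$, so that $j\le2T^{4\eps}$. Thus
\begin{equation}\label{delta}
\delta\ge(2+\log Y)^{-2},\qquad\text{and}\qquad\delta\ge T^{-9\eps}\ \text{ if \eqref{upper} holds}.
\end{equation}

Put $\omega=\delta/70$. Since $\nu$ is convex in $\log s$ and $\nu(1)\le0$,
\[
\nu(s-\delta/8)\le V\,\frac{\log(s-\delta/8)}{\log s}\le(1-\omega)V.
\]
Choose a unit vector $\xi$ such that $u_{k+1}(p)=Y$ for $p=z+sr\xi$, and define
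\[
v(\zeta)=\max\left\{\frac{u_{k+1}(p+\delta r\zeta)-Y}{V},\,-\omega\right\}\quad\text{for }|\zeta|\le1.
\]
Then $v(0)=0$, and $v\le e-1$ because $\nu(s+\delta)\le eV$. For $\zeta\in B(-\xi/4,1/8)$ the point $p+\delta r\zeta$ lies in $B(z,(s-\delta/8)r)$, so that $v(\zeta)=-\omega$. Thus $v$ is as in Lemma~\ref{oscillation}.

\smallskip
\emph{Step 2: the new balls.}
With $S_Y$ from Lemma~\ref{regular}, put $S=\{(x-Y)/V:x\in S_Y\}$. By \eqref{V} and~\eqref{delta}, $\meas S\le TY^{-\eps}\le\omega/2$. Choose $\eta=1/(4m)$ with
\[
Y^{3\eps/2}/V\le\eta\le2Y^{3\eps/2}/V,
\]
and put $r'=\delta\eta r$. By~\eqref{V} we have $Y^{-1}\le\eta\le Y^{-3/4}$. Together with (a) this gives
\begin{equation}\label{rprime}
Y^{-3/2}\le r'\le Y^{-3/4}r\quad\text{and}\quad r'\le T^{-4}\le r^2.
\end{equation}

Let $X$ be the set from Lemma~\ref{oscillation}, and let $X'=\{p+\delta r\zeta:\zeta\in X\}$. Then $X'\subset B(z,5r)$ and $\vol X'\ge c\delta^{2n+2}r^{2n}$.

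Fix $z'=p+\delta r\zeta\in X'$, and put $y_t=Y+Vv_t(\zeta)$ for $t=1,2,32$. Then $m_{k+1}(z',tr')\le y_t$. For $t=2$ equality holds, since $v_2(\zeta)>-\omega$. The bounds for $v$ give
\begin{equation}\label{range}
\max\{Y/2,\Psi(T-1)\}\le Y-\omega V\le y_1\le y_{32}\le3Y.
\end{equation}
Lemma~\ref{oscillation} and~\eqref{delta} give
\begin{equation}\label{osc}
y_2-y_1\ge c\omega\eta V\ge Y^\eps\quad\text{and}\quad y_{32}-y_1\le C\eta V/\omega\le Y^{7\eps/4}.
\end{equation}
Moreover, $[y_1,y_2]$ contains a point outside $S_Y$.

Put $T'=y_2-c_0$. By Lemma~\ref{regular} and~\eqref{osc}, $T'$ is regular. By~\eqref{range}, $Y/3\le T'\le3Y$ and \eqref{height} holds. In particular $T'\ge T_*$.

Condition (a) for $B(z',r')$ follows from~\eqref{rprime}, and (b) follows from~\eqref{osc}. Also $m_{k+1}(z',r')\le y_1\le T'-1$, which gives the first half of (c). Since $\omega\eta=r'/(70r)$, the first part of~\eqref{osc} yields~\eqref{steep} when $V\ge cY$.

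\smallskip
\emph{Step 3: the Jacobian and the P\'olya property.}
By (a), (b) and Cauchy's estimates, $|\JJ_k|\le(T^2e^{2T})^n\le\exp(Y^\beta)$ on $B(z,24r)$. By (d), $|\JJ_k|\ge\exp(-Y^\beta)$ at some point of $B(z,r)$. Apply Lemma~\ref{cartan} to the function $\zeta\mapsto\JJ_k(z+6r\zeta)$, with $Q=Y^\beta$, $\tau=Y^{-\beta}$ and with $r'/r$ in place of $\eta$. We find that
\begin{equation}\label{jac}
|\JJ_k|\ge\exp(-Y^{2\beta})\quad\text{on }B(z',6r')
\end{equation}
for all $z'\in X'$ outside a set of volume at most $CY^{-\beta}r^{2n}$. By~\eqref{delta}, the set $X''$ of the remaining points satisfies $\vol X''\ge c\delta^{2n+2}r^{2n}$.

Let $z'\in X''$, and put $\Gamma(\zeta)=G_k(z'+r'\zeta)$ and $d=\lceil Y^{3\beta}\rceil$. By (b), \eqref{rprime} and~\eqref{jac}, we have $\Gamma\in\TT_d$. Furthermore,
\[
\log M(2,G\circ\Gamma)=y_2,\qquad\log^+M(1,G\circ\Gamma)\le y_1,\qquad d^{n+2}\le Y^\eps.
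\]
So~\eqref{drop} holds by~\eqref{osc}. Now~\eqref{polya} gives $m_{k+2}(z',4r')\ge\Psi(T')$, which is the second half of (c).

To verify (d), put $w=\Gamma(0)$ and $R=\exp(T+T^{2\eps})$, so that $|w|\le R$. The function
\[
\lambda(t)=\log\max_{B(w,e^t)}|\det DG|
\]
is convex. Since $G$ is non-degenerate and $B(w,2R)\supset B(0,1)$, we have $\lambda(\log2R)\ge-C$. Cauchy's estimates, \eqref{R1} and $T'\ge\Psi(T)/3$ give
\[
\lambda(\log3R)\le n\log M(4R+1,G)\le n\Psi(T+2T^{2\eps})\le n\Psi(T')^{\beta/2}.
\]
As $\log R\le d$, convexity implies that $\lambda(-C_1d)\ge-Cd\,\Psi(T')^{\beta/2}$.

By~\eqref{open}, $G_k(B(z',r'))$ contains $B(w,e^{-C_1d})$. Since $\JJ_{k+1}=\JJ_k\cdot(\det DG)\circ G_k$, we obtain from~\eqref{jac} that
\[
\log\max_{B(z',r')}|\JJ_{k+1}|\ge-Y^{2\beta}-CY^{3\beta}\Psi(T')^{\beta/2}\ge-\Psi(T')^\beta.
\]
In the last step we used $\Psi(T')\ge(Y/3)^{10}$. Thus $B(z',r')$ is $(k+1)$-admissible of height $T'$ for every $z'\in X''$.

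\smallskip
\emph{Step 4: counting.}
Take a maximal subset of $X''$ whose points have mutual distances at least $65r'$. It has at least $\theta(r/r')^{2n}$ elements, where $\theta=c\delta^{2n+2}$. The balls of radius $32r'$ around these points are pairwise disjoint and lie in $B(z,6r)$. By \eqref{delta} and~\eqref{rprime}, $\theta\ge Y^{-\eps/2}\ge(r')^\eps$. If \eqref{upper} holds, then $\theta\ge T^{-37n\eps}\ge r^{74n\eps}$ by \eqref{delta} and (a).
\end{proof}

We now construct the nested sets. By Lemma~\ref{regular} there is a regular number $T_0\ge T_*$. Put $r_0=1/T_0$ and $R_0=T_0e^{T_0-1}$. Then
\[
m_0(0,sr_0)=T_0-1+\log s\quad\text{and}\quad m_1(0,sr_0)=\Psi(T_0-1+\log s).
\]
Hence $B(0,r_0)$ is $0$-admissible of height $T_0$.

Repeated application of Lemma~\ref{step} gives a tree of admissible balls. Let $\mathcal E_k$ consist of the balls $B(z,32r)$, where $B(z,r)$ belongs to the $k$-th generation. The elements of $\mathcal E_k$ are pairwise disjoint. Let $E$ be the compact set of points that lie in an element of $\mathcal E_k$ for every $k$. Let $\sigma$ be the probability measure on $E$ obtained by dividing the mass of each ball equally among its successors.

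Fix $y\in E$. Let $B_k=B(z_k,32r_k)\in\mathcal E_k$ be the balls containing $y$, and let $T_k$ and $\theta_k$ be the associated numbers. Then $y\in B(z_k,6r_k)$, so that $B(y,r_k)\subset B_k$. Moreover,
\begin{equation}\label{mass}
\sigma(B_k)\le\Big(\frac{r_k}{r_0}\Big)^{2n}\prod_{j<k}\theta_j^{-1}
\quad\text{and}\quad\prod_{j\le k}r_j\ge r_k^2,
\end{equation}
where the second inequality follows from $r_{j+1}\le r_j^2$.

Since $\theta_j\ge r_{j+1}^\eps$, we obtain $\sigma(B(y,r_k))\le r_0^{-2n}r_k^{2n-2\eps}$. So the upper local dimension of $\sigma$ is at least $2n-2\eps$ at every point of $E$. By~\cite[Proposition~2.3]{Falconer},
\[
\dim_PE\ge2n-2\eps.
\]

Suppose that \eqref{upper} holds, and let $r_{k+1}\le t<r_k$. The ball $B(y,t)$ lies in $B_k$ and meets at most $C(t/r_{k+1})^{2n}$ of its successors, all of which have the same mass. By~\eqref{mass} and $\theta_j\ge r_j^{74n\eps}$,
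\[
\sigma(B(y,t))\le Cr_0^{-2n}t^{2n}r_k^{-148n\eps}\le Cr_0^{-2n}t^{2n-148n\eps}.
\]
The mass distribution principle gives $\dim E\ge2n-148n\eps$.

Next we show that $R_0y\in A(G)$. Define $x_0=T_0-2$ and $x_{k+1}=\Psi(x_k)$. By \eqref{convex} and~\eqref{height},
\[
\Psi(T_k-2)\le\Psi(T_k-1)-c_0-2\le T_{k+1}-2,
\]
so that $x_k\le T_k-2$ for all $k$. By (c), there is $y_j\in B_j$ with $u_{j+1}(y_j)\ge\Psi(T_j)\ge x_{j+1}$. Since $u_{k+1}\le\Psi(u_k)$ and $\Psi$ is strictly increasing, it follows that $u_k(y_j)\ge x_k$ for all $k\le j$. Letting $j\to\infty$, we get $u_k(y)\ge x_k$ for all $k$. Hence $R_0y\in A(G)$. As $\eps$ was arbitrary, (i) and (ii) follow.

Finally, suppose that \eqref{left} holds and that $R_0y$ is in the Fatou set. Since $u_k(y)\le2T_k$, Lemma~\ref{harnack} gives a constant $C'$ such that
\[
m_k(z_k,2r_k)-m_k(z_k,r_k)\le C'(1+r_kT_k)
\]
for infinitely many $k$. By~\eqref{steep}, the left side is at least $c\max\{T_k^\eps,r_kT_k/r_{k-1}\}$. This is impossible, because $T_k\to\infty$ and $r_{k-1}\to0$. Thus $R_0E\subset A(G)\cap J(G)$, which proves (iii).\qed

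\section{Proof of Theorem~\ref{general}}
We first find fast orbits for one linear map of rank one, where the dynamics is one-dimensional. Plurisubharmonicity then provides them for all $L$ outside a pluripolar set.

Fix $b\ge1$. Let $R_0$ be large and define $R_{k+1}=bM(R_k,F)$, so that $R_k$ increases to $\infty$. For $\|L\|<b$ put
\[
X_k(L)=\{z:|(L\circ F)^k(z)|\ge R_k\}.
\]
These sets are closed, and $X_{k+1}(L)\subset X_k(L)$.

\begin{lemma}\label{rankone}
There is $L_0$ with $\|L_0\|<1$ such that $\sup_k\dist(0,X_k(L_0))<\infty$.
\end{lemma}
\begin{proof}
Write $F=\sum_jF_j$, with $F_j$ homogeneous of degree $j$, and put $\mu_j=M(1,F_j)$. Let $j_k$ be an index which maximizes $\mu_j(2R_k)^j$. Then
\[
M(R_k,F)\le2\mu_{j_k}(2R_k)^{j_k}.
\]
Since $F$ is transcendental and $R_0$ is large, $j_k\ge10$ for all $k$.

For $\ell,w\in\C^n$ write $\ell\cdot w=\sum_i\ell_iw_i$. The functions
\[
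\psi_k(v,\ell)=\frac1{j_k+1}\log\frac{|\ell\cdot F_{j_k}(v)|}{\mu_{j_k}}
\]
are plurisubharmonic on $\C^{2n}$. Each is at most $\log\max\{|v|,|\ell|\}$ and vanishes at some point with $|v|=|\ell|=1$. By the sub-mean value inequality, their $L^1$-norms on the set $\{|v|<1,|\ell|<1\}$ are uniformly bounded. Hence $\sum_k(k+1)^{-2}|\psi_k|$ is finite at some point $(v,\ell)$ of this set, and $v\ne0$ there. For every sufficiently large $K$ we therefore have
\[
|\ell\cdot F_{j_k}(v)|\ge\mu_{j_k}K_k^{-j_k}\quad\text{for all }k,\qquad\text{where }K_k=K^{(k+1)^2}.
\]

Put $f(t)=\ell\cdot F(tv)$ and $\rho_k=4R_kK_k^2$. Cauchy's inequality gives
\[
M(\rho_k/2,f)\ge\mu_{j_k}(2R_k)^{j_k}K_k^{j_k}\ge\frac{R_{k+1}K_k^{10}}{2b}.
\]
Since $K_{k+1}\le K_k^4$, it follows for large $K$ that
\[
c_1M(\rho_k/2,f)\ge\rho_{k+1}\ge R_1\ge|f(0)|.
\]
By Lemma~\ref{bohr}, $M(\rho_k,g\circ f)\ge M(\rho_{k+1},g)$ for every entire function $g$. Using this $k$ times, we get $M(\rho_0,f^k)\ge\rho_k$.

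Let $L_0w=(\ell\cdot w)v$. Then $\|L_0\|<1$ and $(L_0\circ F)^k(tv)=f^k(t)v$. For large $K$ we have $\rho_k|v|\ge R_k$ for all $k$. So every $X_k(L_0)$ meets $B(0,\rho_0)$.
\end{proof}

By Lemma~\ref{hartogs}, the functions $-\log\dist(0,X_k(L))$ form a decreasing sequence of plurisubharmonic functions on $\{\|L\|<b\}$. By Lemma~\ref{rankone}, the limit is not identically $-\infty$. It is therefore finite outside a pluripolar set $Z_b$. The union of the sets $Z_b$, $b=1,2,\dots$, and of the set of singular maps is pluripolar.

Let $L$ lie outside this union, choose an integer $b>\|L\|$, and put $G=L\circ F$. Then $G$ is transcendental. By compactness, $X=\bigcap_kX_k(L)$ is non-empty. Since $R_{k+1}\ge M(R_k,G)$, we have $X\subset A(G)$.

For $w\in\C^n$, consider the locally Lipschitz map
\[
\pi_w:\C^n\setminus\{w\}\to\PP^{n-1}\times(0,\infty),\qquad\pi_w(y)=([y-w],|y-w|).
\]
Its fibres are the circles with centre $w$ in the complex lines through $w$. If $w\in X$, then by the maximum principle each such circle meets every $X_k(L)$, and hence meets $X$. So $\pi_w$ maps $X\setminus\{w\}$ onto a manifold of real dimension $2n-1$. It follows that $A(G)$ has positive $(2n-1)$-dimensional Hausdorff measure.

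Suppose that $J(G)$ has zero $(2n-1)$-dimensional measure. Then the Fatou set is connected and contains a point $z\in A(G)$. Put $w=G(z)$. The set $\pi_w(J(G)\setminus\{w\})$ has measure zero, so some fibre $Q$ of $\pi_w$ lies in the Fatou set.

Since $z\in A(G)$, the sequence $\log|G^k(z)|$ grows faster than every exponential. Hence the quotient $\log|G^{k+1}(z)|/\log|G^k(z)|$ tends to $\infty$ along some sequence of indices. Along a subsequence of it, however, the maximum principle and Lemma~\ref{harnack} give
\[
\log|G^{k+1}(z)|=\log|G^k(w)|\le\max_Q\log|G^k|\le C\log|G^k(z)|.
\]
This contradiction shows that $\dim J(G)\ge2n-1$.\qed

\end{document}
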